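# A short proof that lean tree-cut decompositions of minimum width exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou, Kwon, Raymond and Thilikos proved that every graph has a lean tree-cut decomposition of minimum width. We give a short proof that uses only Menger's theorem. It consists of one exchange argument and a new potential function, and it needs no reduction to 3-edge-connected graphs.

## 1. Introduction

### The theorem

Graphs are finite and loopless. They may be disconnected and may have parallel edges. We use the definitions of [4].

A *tree-cut decomposition* of a graph $G=(V,E)$ is a pair $(T,\tau)$, where $T$ is a finite tree and $\tau\colon V\to V(T)$ is a map. The vertices and edges of $T$ are called *nodes* and *links*. We write $xTy$ for the path of $T$ that starts with $x$ and ends with $y$.

The *bag* of a node $t$ is $\tau^{-1}(t)$, which may be empty. The *adhesion* $\operatorname{adh}(e)$ of a link $e$ is the set of edges $uv\in E$ such that $\tau(u)$ and $\tau(v)$ lie in different components of $T-e$. A link is *bold* if its adhesion has at least three edges. The *load* of a node is the size of its bag plus the number of bold links incident with it.

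The *width* of $(T,\tau)$ is the maximum of all adhesion sizes and all loads. The *tree-cut width* $\operatorname{tcw}(G)$ is the minimum width of a tree-cut decomposition of $G$. This parameter is due to Wollan [10], and the definition above was shown to be equivalent to his in [5].

A path *links* two sets $A,B\subseteq E$ if its first edge is in $A$, its last edge is in $B$, and no other edge of it is in $A\cup B$. A single edge of $A\cap B$ counts as such a path. So does a pair of parallel edges, one in $A$ and one in $B$ (see Remark 1).

A decomposition is *lean* if, for all links $a,b$ (possibly equal) and all $A\subseteq\operatorname{adh}(a)$ and $B\subseteq\operatorname{adh}(b)$ with $|A|=|B|=k$, one of the following holds:

- there are $k$ edge-disjoint paths linking $A$ and $B$;
- some link $c$ of $aTb$ has $|\operatorname{adh}(c)|<k$.

**Theorem 1** (Giannopoulou, Kwon, Raymond and Thilikos [4]). *Every graph $G$ has a lean tree-cut decomposition of width $\operatorname{tcw}(G)$.*

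### Previous work

Theorem 1 is the edge analogue of Thomas's theorem on lean tree-decompositions [9]. Bellenbaum and Diestel [1] gave a short proof of Thomas's theorem, and Erde [3] gave a common framework for many results of this kind. Pitz and Real [8] recently obtained rooted linked tree-cut decompositions of infinite graphs.

The only proof of Theorem 1 that I know of is the one in [4]. It first treats 3-edge-connected graphs, using nine sublemmas and four claims. It then derives the general case by induction along cuts of size at most two.

### What is new

The contribution of this note is a simpler proof of Theorem 1 in full generality. The main new ingredient is the potential function. It records which sets of edges pass through a common node of the tree, and it is unchanged when a link is subdivided. We prove that it decreases by finding one lost set that outweighs every gained set. This removes the following parts of the earlier proof.

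| Proof in [4] | Proof here |
|---|---|
| Reduces to 3-edge-connected graphs, using monotonicity of tree-cut width under immersions | Treats all graphs at once |
| Chooses a violation of leanness minimizing $k$ and then the distance from $a$ to $b$ | Uses any violation |
| Breaks ties between minimum cuts by a distance function on $T$, and analyses the cases of equality | Fixes edge weights in advance, so that there are no ties |
| Compares the numbers of links and components of a forest at each adhesion threshold | Compares each gained set with one lost set |

Several ingredients are borrowed. Gluing two copies of the tree is the method of [9, 1], and the version used here is the *segregation* of [4]. Our exchange argument is a form of the first claim in the proof in [4]. The sets $W(t)$ defined below form a tree-decomposition of the line graph, as in Harvey and Wood [6]. Removing ties by a perturbation is a standard device; see [2] for its use with separations.

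## 2. Preliminaries

Fix a graph $G=(V,E)$. We will twice use the following observation.

$$\text{A node with an empty bag and degree at most 3 can be ignored when computing the width.}\tag{1}$$

Indeed, its load is at most 3. If its load is not 0, then it is incident with a link whose adhesion has size at least 3.

**Routes.** In a decomposition $(T,\tau)$, the *route* of an edge $uv\in E$ is the path $\tau(u)T\tau(v)$, which may be a single node. For a node or link $x$ of $T$, put
$$W(x)=\{f\in E:\text{ the route of } f \text{ contains } x\}.$$
If $e$ is a link and $t$ is an end of $e$, then $\operatorname{adh}(e)=W(e)\subseteq W(t)$.

**Menger's theorem.** Let $A,B\subseteq E$. An *$A$–$B$ chain* is a sequence $g_1,\dots,g_r$ of $r\ge1$ distinct edges such that $g_1\in A$, $g_r\in B$, and consecutive edges share an end. In other words, it is a path from $A$ to $B$ in the line graph of $G$. An *$A$–$B$ separator* is a set of edges that meets every $A$–$B$ chain.

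Menger's theorem [7], applied to the line graph, says that there are either $k$ disjoint $A$–$B$ chains or an $A$–$B$ separator with fewer than $k$ edges. An inclusion-minimal chain is an induced path of the line graph with no inner term in $A\cup B$, so it is a path of $G$ linking $A$ and $B$. Hence, if there are no $k$ edge-disjoint paths linking $A$ and $B$, then some $A$–$B$ separator has fewer than $k$ edges.

**Weights.** Write $E=\{f_0,\dots,f_{m-1}\}$. Give $f_i$ the weight $2^m+2^i$, and let $w(Z)$ be the total weight of a set $Z\subseteq E$. Since $\sum_{i<m}2^i<2^m$,

$$\text{distinct sets have distinct weights, and } |Y|<|Z| \text{ implies } w(Y)<w(Z).\tag{2}$$

**The potential.** For a decomposition $(T,\tau)$, define
$$\mathcal K=\{Z\subseteq E:\ Z\subseteq W(t)\text{ for some node }t\},\qquad \Phi=\sum_{Z\in\mathcal K}2^{w(Z)}.$$
Each set $Z$ is counted once, however many of the sets $W(t)$ contain it.

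## 3. The proof

**Proposition 2.** *If a tree-cut decomposition of $G$ is not lean, then $G$ has a tree-cut decomposition with no larger width and with smaller $\Phi$.*

Theorem 1 follows at once. As $\Phi$ is a positive integer, some decomposition minimizes $\Phi$ among those of width $\operatorname{tcw}(G)$, and this decomposition is lean.

**Proof of Proposition 2.** Suppose that $k,a,b,A,B$ violate the leanness of $(T,\tau)$. In particular, the width is at least $k$.

Subdivide $a$ and $b$ by new nodes $p$ and $q$ with empty bags, using a single node $p=q$ if $a=b$. By (1), the width does not change. Nor does $\mathcal K$, because $W(p)$ and $W(q)$ are the former adhesions of $a$ and $b$, which already belong to $\mathcal K$. We keep the name $(T,\tau)$ for the result. Now
$$A\subseteq W(p),\qquad B\subseteq W(q),\qquad |W(e)|\ge k\ \text{ for every link } e \text{ of } pTq.\tag{3}$$

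### Step 1: the new decomposition

Let $F$ be the $A$–$B$ separator of least weight. By Menger's theorem and (2), we have $|F|<k$.

Let $S$ be the set of vertices in those components of $G-F$ that contain an edge of $A$. Call an edge of $G$ *red* if both its ends are in $S$, and *blue* if neither end is in $S$. Since $F$ is a separator,

$$\text{every uncoloured edge is in } F,\quad \text{all edges of } A\setminus F \text{ are red},\quad \text{all edges of } B\setminus F\text{ are blue.}\tag{4}$$

(The set $F$ may also contain coloured edges.)

Take two disjoint copies $T_1,T_2$ of $T$, and write $x_i$ for the copy in $T_i$ of a node or link $x$. Join them by a new link $q_1p_2$ to form a tree $T'$. Put
$$\tau'(v)=\begin{cases}\tau(v)_1&\text{if } v\in S,\\ \tau(v)_2&\text{if } v\notin S.\end{cases}$$
Let $W'$, $\mathcal K'$ and $\Phi'$ refer to the decomposition $(T',\tau')$. The new route of a red edge is the copy of its old route in $T_1$. The new route of a blue edge is the copy of its old route in $T_2$.

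From now on, (4) is the only property of $S$ that we use. The situation is therefore symmetric under exchanging $(A,p,S,\text{red},T_1)$ with $(B,q,V\setminus S,\text{blue},T_2)$.

### Step 2: the exchange argument

**Claim.** *For every node or link $x$ of $T$:*

- *(i) $w(W'(x_1))\le w(W(x))$;*
- *(ii) if $W(x)$ has no blue edge, then $W'(x_1)\subseteq W(x)$;*
- *(iii) if $W(x)$ has no red edge, then $W'(x_1)\subseteq F$.*

*The same holds for $x_2$ with the colours exchanged.*

*Proof.* Let $N=W'(x_1)\setminus W(x)$, and let $D$ be the set of blue edges in $W(x)$. The set $W'(x_1)$ has no blue edge, and all its red edges lie in $W(x)$. Together with (4), this proves (iii). It also shows that the edges of $N$ are uncoloured, so $N\subseteq F$, and that
$$W'(x_1)\subseteq (W(x)\setminus D)\cup N.$$
Thus (i) and (ii) both follow from $w(N)\le w(D)$. By the choice of $F$, this inequality holds if $(F\setminus N)\cup D$ is an $A$–$B$ separator. We show that it is.

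Let $g_1,\dots,g_r$ be an $A$–$B$ chain, and let $g_i$ be its last term in $F$. We may assume that $g_i\in N$, and we must find a term in $D$. The terms after $g_i$, if there are any, are blue: by (4) they are all coloured and the last one is blue, and a red edge never shares an end with a blue edge.

Let $u$ be the end of $g_i$ in $S$. The part of the new route of $g_i$ that lies in $T_1$ is the copy of $\tau(u)Tq$. Hence $x$ lies on $\tau(u)Tq$.

The old routes of consecutive terms share a node, so the union of the old routes of $g_i,\dots,g_r$ is a subtree of $T$. This subtree contains $\tau(u)$, and it contains $q$ because $g_r\in B\subseteq W(q)$. It therefore contains $x$, which means that $g_j\in W(x)$ for some $j\ge i$. Since $g_i\in N$, we have $j>i$. So $g_j$ is blue, and $g_j\in D$. $\diamond$

### Step 3: the width does not increase

By (i) and (2), each copy of a link has an adhesion no larger than that of the original. The adhesion of the new link $q_1p_2$ consists of the uncoloured edges, so its size is at most $|F|<k$.

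The nodes $q_1$ and $p_2$ have empty bags and degree 3, so they can be ignored by (1). Consider any other node $t_i$. Its bag is contained in the bag of $t$. Its links are the copies of the links at $t$, and a copy is bold only if the original is. Hence the load of $t_i$ is at most that of $t$.

### Step 4: the potential decreases

Call a set of edges *mixed* if it contains both a red edge and a blue edge. No member of $\mathcal K'$ is mixed, since the new routes of red and blue edges lie in different copies of $T$.

We first find a mixed member of $\mathcal K$ with at least $k$ edges. Since $|F|<k$, it follows from (3) and (4) that $W(p)$ has a red edge and $W(q)$ has a blue edge. Let $s$ be the last node of $pTq$ such that $W(s)$ has a red edge.

- If $s=q$, then $W(s)$ is mixed and contains $B$.
- If $s\ne q$, let $e$ be the link of $pTq$ that follows $s$. Then $W(e)$ has no red edge, by the choice of $s$. As $|W(e)|\ge k>|F|$, it has a blue edge. So $W(s)$ is mixed and contains $W(e)$.

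In both cases $|W(s)|\ge k>|F|$. Let $M$ be the mixed member of $\mathcal K$ of greatest weight. Then $M\notin\mathcal K'$, and $w(M)\ge w(W(s))>w(F)$ by (2).

Now let $Z\in\mathcal K'\setminus\mathcal K$. By symmetry, we may assume that $Z\subseteq W'(t_1)$ for some node $t$ of $T$. As $Z\notin\mathcal K$, part (ii) shows that $W(t)$ has a blue edge.

- If $W(t)$ also has a red edge, then it is mixed, and (i) gives $w(Z)\le w(W(t))\le w(M)$.
- Otherwise, (iii) gives $w(Z)\le w(F)<w(M)$.

Since $Z\neq M$, we have $w(Z)<w(M)$ in both cases, by (2). The members of $\mathcal K'\setminus\mathcal K$ thus have distinct integer weights below $w(M)$. Therefore
$$\Phi'-\Phi\ \le\ \sum_{j=0}^{w(M)-1}2^j\;-\;2^{w(M)}\ =\ -1.$$
This proves Proposition 2, and with it Theorem 1. $\blacksquare$

## 4. Remarks

**Remark 1 (parallel edges).** We counted two parallel edges, one in $A$ and one in $B$, as a linking path. This convention plays no role for simple graphs. It is implicit in [4], where Menger's theorem is applied after subdividing the edges of $A\cup B$.

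For multigraphs the convention is necessary. The three-vertex path with both edges doubled has a decomposition of width 2. In every decomposition of width at most 2, two adjacent vertices lie in different bags, so some adhesion contains two parallel edges $f,g$. Leanness requires $\{f\}$ and $\{g\}$ to be linked, but no path with distinct vertices contains both edges.

**Remark 2 (other parameters).** The construction only shrinks bags, and by (i) and (2) it does not increase the largest adhesion size or $\max_t|W(t)|$. Repeating it therefore turns any tree-cut decomposition into a lean one without increasing the width, the largest bag size, the largest adhesion size, or $\max_t|W(t)|$.
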